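# Linear Programs under Restricting Updates in Nearly Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernstein, Bhattacharya, Kiss and Saranurak recently showed how to maintain a (1+ε)-approximate fractional load balancing under edge deletions and job insertions, when each job has the same size on all its machines. We extend this to all mixed packing–covering linear programs under restricting updates, resolving an open problem of Bhattacharya, Kiss and Saranurak. Our algorithm is deterministic and takes total time $\tilde O(N/\varepsilon^2)+O(t)$ for $N$ nonzeros and $t$ updates. It also handles linear programs with arbitrary signs, up to a relative error ε in the coefficients. For load balancing we obtain a (1+ε)-approximate fractional and a (2+ε)-approximate integral assignment on unrelated machines, with a better dependence on ε and no dependence on the job sizes.

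## 1. Introduction

### 1.1 Previous results

A *mixed packing–covering LP* asks for $x\ge0$ with $Px\le p$ and $Cx\ge c$, where all data are nonnegative. An update is *restricting* if it tightens the constraints, and *relaxing* if it loosens them. Let $N$ be the number of nonzeros and $t$ the number of updates. The notation $\tilde O$ hides factors polylogarithmic in the input size, $1/\varepsilon$ and the range of the numbers.

Young [11] solves the static problem to accuracy ε in time $\tilde O(N/\varepsilon^2)$. Bhattacharya, Kiss and Saranurak [4] obtain total time $\tilde O(N/\varepsilon^3+t/\varepsilon)$ under relaxing updates. They obtain the same bound for pure packing or pure covering LPs under either kind of update. They leave mixed LPs under restricting updates as an open problem.

Bernstein, Bhattacharya, Kiss and Saranurak [2] solve one special case: load balancing under edge deletions and job insertions, where each job has a single size in $[1,W]$. Their main theorem maintains a (1+ε)-approximate fractional assignment in total time $m\cdot\mathrm{poly}(\log(nW)/\varepsilon)$, for $m$ edges and $n$ vertices. Their proofs give $\tilde O(m/\varepsilon^4)$ for a fixed target load, $\tilde O(m/\varepsilon^5)$ overall, and $\tilde O(m/\varepsilon^8)$ for a randomized (2+ε)-approximate integral assignment.

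To my knowledge these are the best previous results, and no nearly linear bound under restricting updates was known even for load balancing on unrelated machines.

### 1.2 New results

We consider systems in variables $x\ge0$ whose rows have the form

$$u_i+A_ix\;\le\;v_i+B_ix, \tag{1}$$

with all entries of $A,B,u,v$ in $[0,W]$. The following are the *restricting updates*:

- increase an entry of $A$ or $u$, or decrease an entry of $B$ or $v$;
- insert a row;
- delete a variable, that is, fix it to 0;
- insert a variable that does not yet occur in any row.

Let $n$ be a known upper bound on the number of variables ever present. Let $N$ count the rows, variables and nonzero positions ever present, and let $t$ be the number of entry updates. An entry update comes with a pointer to the entry. All running times count arithmetic operations and comparisons at unit cost. Throughout, $\varepsilon\in(0,1/2]$.

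**Theorem 1.** Let $W,R\ge1$, $\delta\in(0,1]$ and $L=\ln(6nWR/\delta)$. There is a deterministic algorithm that, after each restricting update, either holds an explicit $x\ge0$ with

$$u_i+A_ix\;\le\;(1+\varepsilon)(v_i+B_ix)+\delta\qquad\text{for every row } i, \tag{2}$$

or halts with a certificate that (1) has no solution with $0\le x\le R\mathbf 1$. Its total time is $O(t+NL^2/\varepsilon^2)$. Each coordinate of $x$ changes $O(L^2/\varepsilon^2)$ times, regardless of the number of rows and updates.

Every system $Mx\le d$, $x\ge0$ takes the form (1) after splitting $M$ and $d$ into positive and negative parts. Then (2) gives

$$Mx\le d+\varepsilon(|M|x+|d|)+\delta\mathbf 1 .$$

Apart from the term δ, this is componentwise backward error in the sense of Oettli and Prager [9]. For arbitrary signs it need not mean that $x$ is close to an exact solution. For mixed packing–covering LPs it is the usual notion of approximation, and we get the following.

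**Theorem 2.** Consider a mixed packing–covering LP in which the entries of $p$ and the nonzero entries of $P,C,c$ always lie in $[1/W,W]$. There are deterministic algorithms for the following tasks.

- **(a)** Under restricting updates, maintain $x\ge0$ with $Cx\ge c$ and $Px\le(1+\varepsilon)p$, or correctly report that the LP is infeasible. The total time is $O(t+N\varepsilon^{-2}\log^2(nW/\varepsilon))$.
- **(b)** Let $\lambda^*$ be the least $\lambda\ge 0$ for which $Px\le\lambda p$, $Cx\ge c$, $x\ge0$ is feasible. Under restricting updates, maintain $x\ge0$ with $Cx\ge c$ and $Px\le(1+\varepsilon)\lambda^*p$ whenever $0<\lambda^*<\infty$. The total time is $O(t+N\varepsilon^{-3}\log^3(nW/\varepsilon))$.
- **(c)** Under relaxing entry updates, give the guarantee of (a) after each update. The total time is $O(t+N\varepsilon^{-2}\log^2(NW/\varepsilon))$.

Part (a) resolves the open problem of [4] and matches Young's static bound up to logarithmic factors. Part (c) improves the bound of [4] by a factor $1/\varepsilon$. Under SETH, both one-directional updates and amortization are necessary, already for pure packing or covering LPs [4].

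In *load balancing on unrelated machines*, each edge $e$ between a job and a machine has its own size $s_e>0$. A fractional assignment is a vector $z\ge0$ with $\sum_{e\ni j}z_e=1$ for every job $j$. Its load is the maximum over machines $i$ of $\sum_{e\ni i}s_ez_e$. Let $\mathrm{OPT}_f$ and $\mathrm{OPT}$ be the current fractional and integral optima, and let $s_{\max}$ be the largest size. We assume that every job always has an edge.

**Theorem 3.** Consider unrelated machines under edge deletions and job insertions. Let $m$ be the number of edges ever present, let $n$ be a known upper bound on the number of jobs and machines, and let $\ell=\ln(n/\varepsilon)$.

- **(a)** A deterministic algorithm explicitly maintains a fractional assignment of load at most $(1+\varepsilon)\mathrm{OPT}_f$ in total time $O(m\ell^3/\varepsilon^3)$.
- **(b)** A randomized algorithm maintains an integral assignment whose load is always at most $(1+\varepsilon)\mathrm{OPT}+\min\{\mathrm{OPT},s_{\max}\}$. Its total time is $O(m\ell^6/\varepsilon^4)$ with high probability, against an adaptive adversary.

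| Problem under restricting updates | Previous bound [2] | This paper |
|---|---|---|
| Fractional load balancing, 1+ε | $\tilde O(m/\varepsilon^5)$, one size per job | $O(m\ell^3/\varepsilon^3)$, unrelated machines |
| Integral load balancing, 2+ε | $\tilde O(m/\varepsilon^8)$, one size per job | $O(m\ell^6/\varepsilon^4)$, unrelated machines |
| Mixed packing–covering feasibility | open | $\tilde O(N/\varepsilon^2)+O(t)$ |
| Arbitrary signs, in the sense of (2) | none | $O(t+NL^2/\varepsilon^2)$ |

### 1.3 Method and credit

We keep a nondecreasing multiplier for each row and raise it whenever the row is violated, in the "whack-a-mole" style of [4]. Each variable sees a weighted sum $a_j$ of its left-hand coefficients and a weighted sum $b_j$ of its right-hand coefficients.

The new ingredients are the rule $x_j\approx R(b_j/a_j)^q$, for a large power $q$, and a potential built from $b_j^{q+1}/a_j^q$. The potential shows that the multipliers stay polynomially bounded while the system is feasible. This replaces the expansion argument of [2] and needs no graph structure.

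Several other ingredients come from earlier work. Writing a variable as an exponential in the difference of two levels follows [1, 2]. Keeping the contributions of removed coefficients is in the spirit of the history graph of [2]. Lazy recomputation is standard; see [11]. The sources of the rounding method are credited in Section 5.

## 2. Proof of Theorem 1

### 2.1 The algorithm

Set

$$\gamma=\varepsilon/12,\qquad q=\lceil L/\gamma\rceil,\qquad \eta=\gamma/q,\qquad \theta=(1+\eta)^q\le e^{\gamma},\qquad Y^*=nR/\delta .$$

We start from the empty system and build the initial one by insertions.

Each row has a multiplier $y_i$, which is 0 when the row is inserted. Write $Y=\sum_iy_i$. Each variable has two numbers $a_j,b_j$, both equal to 1 when the variable is inserted. They determine

$$\alpha_j=\lfloor\log_{1+\eta}a_j\rfloor,\qquad \beta_j=\lfloor\log_{1+\eta}b_j\rfloor,\qquad x_j=R\,\theta^{\beta_j-\alpha_j}.$$

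**Updates.** When $A_{ij}$ increases by $d$, add $d\,y_i$ to $a_j$. When a variable is deleted, discard it. No other update changes any existing $y_i$, $a_j$ or $b_j$. In particular, $b_j$ is *not* reduced when $B_{ij}$ decreases.

**Repair loop.** After each update, or batch of updates, repeat the following *step* as long as some row $i$ violates (2).

1. Let $\Delta=\eta\,(y_i+1/W)$.
2. Add $\Delta$ to $y_i$. For each variable $j$ of the row, add $A_{ij}\Delta$ to $a_j$ and $B_{ij}\Delta$ to $b_j$.
3. If $Y>Y^*$, halt and output $y$.

By construction, the numbers $y_i,a_j,b_j$ never decrease, and at all times

$$a_j=1+\sum_iA_{ij}y_i,\qquad b_j\ge1+\sum_iB_{ij}y_i,\qquad a_j,\,b_j\le1+WY. \tag{3}$$

Since $A_{ij},B_{ij}\le W$, (3) implies that at the start of a step on row $i$,

$$A_{ij}\Delta\le\eta(A_{ij}y_i+1)\le\eta a_j,\qquad B_{ij}\Delta\le\eta(B_{ij}y_i+1)\le\eta b_j. \tag{4}$$

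If the loop ends without halting, then (2) holds. It remains to show that halting is justified and to bound the time.

### 2.2 Halting certifies infeasibility

Define

$$\varphi(a,b)=\frac{R}{q+1}\cdot\frac{b^{q+1}}{a^{q}},\qquad \Phi=\sum_j\varphi(a_j,b_j)+\sum_iy_i(v_i-u_i),$$

where the sums run over the current variables and rows.

**Lemma 4.** For every $x^*$ with $0\le x^*\le R\mathbf 1$,

$$\Phi\ \ge\ y^{\mathsf T}(v+Bx^*-u-Ax^*).$$

*Proof.* Let $\rho=b/a$. Bernoulli's inequality gives $\rho^{q+1}\ge1+(q+1)(\rho-1)$. Hence

$$\varphi(a,b)=\frac{Ra\rho^{q+1}}{q+1}\ge R(b-a).$$

Also $\varphi\ge0$. Together with (3), this gives

$$\varphi(a_j,b_j)\ \ge\ R\max\{0,b_j-a_j\}\ \ge\ x_j^*(b_j-a_j)\ \ge\ x_j^*\sum_i(B_{ij}-A_{ij})y_i .$$

Sum over $j$. ∎

**Lemma 5.** A step of size $\Delta$ decreases $\Phi$ by at least $\delta\Delta/2$.

*Proof.* Let $i$ be the row, and let $x,a,b,\alpha,\beta$ denote the values before the step. Perform the step continuously. At time $s\in[0,\Delta]$ the multiplier is $y_i+s$, and

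$$a_j(s)=a_j+sA_{ij},\qquad b_j(s)=b_j+sB_{ij}.$$

Put $\rho_j=b_j(s)/a_j(s)$ and $\xi_j=R\rho_j^{\,q}$. Differentiating gives

$$\frac{d\Phi}{ds}=v_i-u_i+\sum_jB_{ij}\xi_j-\sum_jA_{ij}\,\frac{q}{q+1}\,\rho_j\xi_j. \tag{5}$$

By (4), $(1+\eta)^{\alpha_j}\le a_j(s)\le(1+\eta)^{\alpha_j+2}$, and the same holds for $b_j(s)$ with $\beta_j$. So $\xi_j$ is within a factor $\theta^2$ of $x_j$, and

$$e^{-2\gamma}x_j\le\xi_j\le e^{2\gamma}x_j. \tag{6}$$

Let $\tau=Re^{-\gamma q}$, so that $\tau\le Re^{-L}=\delta/(6nW)$. We claim that

$$\rho_j\xi_j\ge e^{-\gamma}(\xi_j-\tau).$$

This is clear if $\rho_j\ge e^{-\gamma}$. Otherwise $\xi_j<\tau$, and the right side is negative.

Since $L\ge 1$, we have $q\ge1/\gamma$, so $q/(q+1)\ge e^{-1/q}\ge e^{-\gamma}$. Combining this with the claim and (6),

$$\frac{q}{q+1}\,\rho_j\xi_j\ \ge\ e^{-2\gamma}(\xi_j-\tau)\ \ge\ e^{-4\gamma}x_j-\tau. \tag{7}$$

Substitute (6) and (7) into (5). Using $u_i,v_i\ge0$ and $\sum_jA_{ij}\le nW$, we get

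$$\frac{d\Phi}{ds}\ \le\ e^{-4\gamma}\Big[e^{6\gamma}(v_i+B_ix)-(u_i+A_ix)\Big]+\frac\delta6 .$$

Now $e^{6\gamma}=e^{\varepsilon/2}\le1+\varepsilon$, and row $i$ violates (2). So the bracket is less than $-\delta$. As $e^{-4\gamma}\ge2/3$, we conclude that $d\Phi/ds\le-\delta/2$ throughout the step. ∎

**Lemma 6.** At all times, $\Phi\le(nR-\delta Y)/2$.

*Proof.* For the empty system, $\Phi=0$. Inserting a variable adds $R/(q+1)\le R/2$, and this happens at most $n$ times. No other update increases $\Phi$:

- Increasing $A_{ij}$ can only increase $a_j$, and $\varphi$ is decreasing in $a$.
- Decreasing $B_{ij}$ or inserting a row leaves $\Phi$ unchanged.
- Increasing $u_i$ or decreasing $v_i$ cannot increase $y_i(v_i-u_i)$.
- Deleting a variable removes a nonnegative term.

The sizes of all steps so far add up to $Y$. Now apply Lemma 5. ∎

If the algorithm halts, then $Y>nR/\delta$, so $\Phi<0$ by Lemma 6. By Lemma 4, every $x^*$ with $0\le x^*\le R\mathbf 1$ violates the combination of the rows of (1) with the nonnegative weights $y$. Thus $y$ is the required certificate.

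### 2.3 Running time

Before any step we have $Y\le Y^*$, so $\Delta\le\eta(Y^*+1)\le Y^*$. Hence $Y\le2Y^*$ at all times. By (3), each of $a_j$, $b_j$ and $1+Wy_i$ lies between 1 and $1+2WY^*\le e^L$. Put

$$K=\frac{L}{\ln(1+\eta)}=O(L^2/\varepsilon^2).$$

A step on row $i$ multiplies $1+Wy_i$ by exactly $1+\eta$. So each row takes at most $K$ steps. The levels $\alpha_j,\beta_j$ are nondecreasing integers in $[0,K]$. So each variable has at most $2K$ level increments.

We store the nonzeros by row and by column. We also store both sides of (2) for each row, a list of the violated rows, and the next threshold for each level. The costs are as follows.

- A level increment multiplies or divides $x_j$ by θ and updates the rows containing $j$. It costs $O(1)$ plus $O(1)$ per entry of column $j$.
- Apart from level increments, a step costs $O(1)$ plus $O(1)$ per entry of its row.
- Apart from level increments, an entry update costs $O(1)$.
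- All insertions and deletions of rows and variables cost $O(N)$ together.

The total is $O(t+NK)$. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

We use two facts. First,

$$\frac{(1+\kappa)(1+2\kappa)}{1-\kappa}\le1+6\kappa\qquad\text{for }0<\kappa\le\tfrac14. \tag{8}$$

Second, if the LP is feasible, it has a solution $x\le W^2\mathbf 1$. Indeed, a coordinate of value $W^2$ satisfies by itself every covering row in which it occurs, so larger coordinates can be truncated.

In (b) and (c) we prove the factor $(1+\varepsilon)^2$. Replacing ε by $\varepsilon/3$ gives the statements.

**(a)** Apply Theorem 1 to the rows $P_ix\le p_i$ and $c_k\le C_kx$, with accuracy $\kappa=\varepsilon/6$, $R=W^2$ and $\delta=\kappa/W$. If it halts, the LP is infeasible. Otherwise (2) gives

$$Px\le(1+2\kappa)p,\qquad (1+\kappa)Cx\ge(1-\kappa)c .$$

Output $\frac{1+\kappa}{1-\kappa}\,x$ and use (8).

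**(b)** If $\lambda^*<\infty$, then $x=W^2\mathbf 1$ shows that $\lambda^*\le nW^4$.

If $\lambda^*>0$, then $\lambda^*\ge\lambda_0:=1/(nW^4)$. To see this, take a solution for some $\lambda<\lambda_0$. Each variable that occurs in $P$ is at most $\lambda W^2$, so these variables together contribute less than $1/W$ to any covering row. Every covering row with $c_k>0$ must therefore contain a variable that does not occur in $P$. This forces $\lambda^*=0$.

Run (a) with right-hand side $\lambda p$, starting at $\lambda=\lambda_0$. When it reports infeasibility, multiply λ by $1+\varepsilon$ and restart on the current LP. Stop if infeasibility is reported at some $\lambda\ge nW^4$, since then $\lambda^*=\infty$.

The value $\lambda^*$ never decreases, so $\lambda\le(1+\varepsilon)\lambda^*$ whenever $\lambda^*>0$. There are $O(\varepsilon^{-1}\log(nW/\varepsilon))$ runs, each with $2nW^5$ in place of $W$. Each update is passed to only one run. The time bound follows.

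**(c)** Consider the following system in variables $f,g\ge0$:

$$C^{\mathsf T}g\le P^{\mathsf T}f,\qquad p^{\mathsf T}f\le1,\qquad 1+\varepsilon\le c^{\mathsf T}g. \tag{9}$$

It has the form (1), with entries at most $2W$. Relaxing updates to the LP are restricting updates to (9). Apply Theorem 1 to (9) with accuracy $\kappa=\varepsilon/8$, $R=2W$ and $\delta=\kappa/(nW^2)$.

*Until this run halts, the LP is infeasible.* Suppose instead that the LP has a solution $x\le W^2\mathbf 1$. By (2), the maintained $f,g$ satisfy

$$c^{\mathsf T}g\ \le\ x^{\mathsf T}C^{\mathsf T}g\ \le\ (1+\kappa)\,p^{\mathsf T}f+\kappa\ \le\ (1+\kappa)(1+2\kappa)+\kappa .$$

Applying (2) to the last row of (9) then gives

$$1+8\kappa\le(1+\kappa)\,c^{\mathsf T}g+\kappa\le1+6\kappa+6\kappa^2+2\kappa^3,$$

which is false for $0<\kappa\le1/8$.

*When the run halts, the system $Px\le(1+\varepsilon)p$, $Cx\ge c$, $x\ge0$ is feasible.* Otherwise Farkas' lemma gives $f,g\ge0$ with $C^{\mathsf T}g\le P^{\mathsf T}f$ and $c^{\mathsf T}g>(1+\varepsilon)p^{\mathsf T}f$. Set $g_k=0$ wherever $c_k=0$, and scale so that $c^{\mathsf T}g=1+\varepsilon$. The result solves (9) and has all coordinates at most $2W$, contradicting the certificate.

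At that moment, run (a) once on this feasible system. It returns $x$ with $Cx\ge c$ and $Px\le(1+\varepsilon)^2p$. This $x$ remains valid under all later relaxing updates. ∎

## 4. Fractional load balancing

In this section and the next, we assume $\varepsilon\le1/10$ and prove Theorem 3 with $O(\varepsilon)$ in place of ε. To avoid any dependence on the sizes, we set aside very small and very large edges. This device is standard; see for example [3].

Let $h=n/\varepsilon$ for part (a), and $h=1$ for part (b). Call $\Gamma$ *feasible* if some fractional assignment has load at most $\Gamma$ and uses only edges of size at most $h\Gamma$. Let $\Gamma^*$ be the least feasible value. It never decreases under updates.

- For $h=1$ this is the relaxation of Lenstra, Shmoys and Tardos [8], and $\Gamma^*\le\mathrm{OPT}$.
- For $h=n/\varepsilon$ we have $\Gamma^*\le\mathrm{OPT}_f/(1-\varepsilon)$. Indeed, an optimal fractional assignment puts less than $\varepsilon/n$ on each edge of size above $h\cdot\mathrm{OPT}_f$. We can drop those edges and renormalize each job.

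Let $\mu_j$ be the smallest size of a current edge of job $j$, and let $\mu=\max_j\mu_j$. Then $\Gamma^*\ge\mu/h$.

### 4.1 Phases

The algorithm works in phases, each with a fixed guess $\Gamma$. The first guess is $\mu/h$.

A job is *parked* if $\mu_j\le\varepsilon\Gamma/n$, and *active* otherwise. A parked job is assigned entirely to its smallest edge. Parked jobs add at most $\varepsilon\Gamma$ to the load of any machine. An active job stays active for the rest of the phase.

An edge is *live* if its job is active and its size is at most $h\Gamma$. In each phase we run Theorem 1 afresh, with one variable for each live edge and the rows

$$\sum_{e\ni i}\frac{s_e}{\Gamma}\,x_e\le1\quad\text{for machines }i,\qquad\quad 1\le\sum_{e\ni j}x_e\quad\text{for active jobs }j. \tag{10}$$

We use $R=1$, $W=n/\varepsilon$ and $\delta=\varepsilon$. There are at most $n^2$ variables, so $L=O(\ell)$.

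A machine row is created when it is first needed. Deleting a live edge deletes a variable. When a job becomes active, we insert its variables, raise their coefficients in the machine rows from 0, and insert the job's row. All of these are restricting updates.

The phase ends when an update makes $\mu>h\Gamma$, which we check first, or when the run halts. In both cases $\Gamma$ is infeasible. The next guess is

$$\max\{(1+\varepsilon)\Gamma,\ \mu/h\}.$$

Therefore $\Gamma\le(1+\varepsilon)\Gamma^*$ at all times.

Let $m_\Gamma$ be the number of edges that are live at some point in the phase with guess $\Gamma$.

**Lemma 7.** $\sum_\Gamma(m_\Gamma+1)=O(m\ell/\varepsilon)$.

*Proof.* A live edge has size in $(\varepsilon\Gamma/n,\ n\Gamma/\varepsilon]$. The guesses grow by a factor of at least $1+\varepsilon$, so each edge is live in $O(\ell/\varepsilon)$ phases.

It remains to show that one of any two consecutive phases has $m_\Gamma\ge1$. A phase that ends by halting has a live edge, since otherwise (10) would have no rows. If a phase ends because $\mu>h\Gamma$, then the next guess $\Gamma'$ satisfies $h\Gamma'/(1+\varepsilon)\le\mu\le h\Gamma'$. The edge that defines μ is then live at the start of the next phase. ∎

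We keep the edges of each job in a sorted list, and the jobs in a search tree keyed by $\mu_j$. This costs $O(m\log n)$ overall. A change from guess $\Gamma$ to guess $\Gamma'$ then costs $O((m_\Gamma+m_{\Gamma'}+1)\log n)$, because jobs that remain parked are not touched.

### 4.2 Maintaining an exact assignment

**Lemma 8.** During a phase we can explicitly maintain a fractional assignment $z$ of the active jobs to live edges, with load at most $(1+6\varepsilon)\Gamma$. The time and the number of coordinate changes are $O(m_\Gamma\ell^2/\varepsilon^2)$. The sum of all decreases of coordinates of $z$ is $O(m_\Gamma\ell^2/\varepsilon)$, where a deletion counts as a decrease to 0.

*Proof.* By Theorem 1, maintaining $x$ takes $O(m_\Gamma\ell^2/\varepsilon^2)$ time and coordinate changes. Let $\sigma=(1+\varepsilon)/(1-\varepsilon)$. By (2) and (8), the vector $\sigma x$ has total at least 1 at each active job, and it has load at most $(1+6\varepsilon)\Gamma$.

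We maintain $z\le\sigma x$ with total exactly 1 at each active job. New edges start with $z_e=0$. Each job keeps a list of its edges with $z_e<\sigma x_e$. After each repair loop, set $z_e\leftarrow\min\{z_e,\sigma x_e\}$ for every changed coordinate. Then, for each job whose total is below 1, raise edges from its list one at a time, each to at most $\sigma x_e$, until the total is 1.

In such a refill, every edge touched except the last leaves the list. An edge enters a list only when it is created or $x_e$ increases. So the amortized cost is $O(1)$ per change of $x$.

The total decrease of $z$ is at most σ times the total decrease of $x$. Each $x_e$ starts at 1, so the total decrease of $x$ is at most $m_\Gamma$ plus its total increase.

A coordinate $x_e$ increases only in a step on the row of its job $j$. Before that step the row is violated, so $\sum_{e\ni j}x_e<1$. By (4), each level $\beta_e$ rises by at most one in the step. The step therefore increases $x$ by at most $\theta-1\le\varepsilon$ in total. There are at most $m_\Gamma$ job rows, and each takes $O(\ell^2/\varepsilon^2)$ steps. This gives the last claim. ∎

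**Proof of Theorem 3(a).** Take $h=n/\varepsilon$, and output $z$ together with the parked jobs. The load is at most

$$(1+7\varepsilon)\Gamma\le\frac{(1+7\varepsilon)(1+\varepsilon)}{1-\varepsilon}\,\mathrm{OPT}_f .$$

By Lemmas 7 and 8, the total time is $O(m\ell^3/\varepsilon^3)$. ∎

## 5. Integral load balancing

The rounding theorem of [2] is stated for one size per job, so we prove a version for unrelated machines. It uses the slots of Shmoys and Tardos [10], with slack as in Krishnaswamy, Li and Suriyanarayana [7]. The random augmenting walk and its analysis are taken from [2]; such walks were used earlier for regular graphs in [6]. We replace the bucket structure of [2, 7] by a simple expiry rule. We assume that a uniform random real can be drawn in unit time.

**Lemma 9.** Let $z$ be a fractional assignment that changes over time, as jobs are inserted and edges are deleted. Suppose that its load is always at most $\Lambda$ and that all edges have size at most $S$. Let $m'$ be the number of edges ever present, $U$ the number of coordinate changes, and $V\le\mathrm{poly}(n/\varepsilon)$ a bound on the sum of all coordinate decreases.

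Then we can maintain an integral assignment of load at most $S+\Lambda/(1-2\varepsilon)$. For any constant $c$, with probability at least $1-(\varepsilon/n)^c$ against an adaptive adversary, the total time is

$$O\big(U\ell+(m'+V\ell/\varepsilon)\,\ell^2/\varepsilon\big).$$

*Proof.* **Slots.** Order the edges of each machine $i$ by nonincreasing size, breaking ties in a fixed way. For an edge $e$ of $i$, let $Z_e$ be the sum of $z$ over the edges of $i$ up to and including $e$. Give $e$ the interval $I_e=(Z_e-z_e,\ Z_e]$.

Machine $i$ has slots $(i,r)$ for $1\le r\le2n$. Slot $(i,r)$ has the interval $((r-1)(1-\varepsilon),\ r(1-\varepsilon)]$. These intervals cover $(0,n]$, and hence every $I_e$.

For an edge $e=(j,i)$, let $w(j,(i,r))$ be the length of the intersection of $I_e$ with the interval of $(i,r)$. Then $w$ sums to 1 at each job and to at most $1-\varepsilon$ at each slot. We do not store $w$ or the empty slots.

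**Evictions.** We maintain a matching of jobs to slots, and assign each job to the machine of its slot. Let the *clock* $T_i$ be the sum of all decreases so far of coordinates of $z$ at machine $i$.

A job $j$ is placed in a slot $(i,r)$ only at a moment when $w(j,(i,r))>0$. It is *evicted* in two cases:

- its edge to $i$ is deleted;
- $r\ge2$, and $T_i$ has advanced by at least $\varepsilon(r-1)$ since the placement.

After each update we perform all evictions that are due, and then match all unmatched jobs as described below.

**Load.** Suppose that a job occupies slot $(i,r)$ through edge $e$, with $r\ge2$. At placement we had $Z_e>(r-1)(1-\varepsilon)$. Since then, $Z_e$ has dropped by less than $\varepsilon(r-1)$. So $Z_e\ge(r-1)\omega$, where $\omega=1-2\varepsilon$.

Define $G:(0,\infty)\to\mathbb R$ to equal $s_f$ on $I_f$ for each edge $f$ of $i$, and 0 elsewhere. Then $\int G\le\Lambda$. By the ordering, $G\ge s_e$ on $(0,Z_e]$. Hence

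$$s_e\le\frac1\omega\int_{(r-2)\omega}^{(r-1)\omega}G .$$

Sum over the occupied slots with $r\ge2$, and add at most $S$ for slot 1. The load of $i$ is at most $S+\Lambda/\omega$.

**Number of evictions.** The clock evictions from one slot $(i,r)$ use disjoint stretches of the clock, each of length at least $\varepsilon(r-1)$. The total number of clock evictions is therefore at most

$$\sum_iT_i\sum_{r=2}^{2n}\frac1{\varepsilon(r-1)}=O(V\ell/\varepsilon).$$

Including job insertions and edge deletions, we must match an unmatched job $O(m'+V\ell/\varepsilon)$ times.

**Matching one job.** Keep $z$ and the matching fixed, and start a walk at the unmatched job. From a job $j$, choose a slot with distribution $w(j,\cdot)$. If the slot is empty, stop. Otherwise continue from its occupant.

When the walk stops, erase its loops and augment along the resulting simple path. Every new placement has positive $w$, as required.

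Let $\pi_k(j)$ be the probability that the walk has not stopped and is at job $j$ after $k$ moves. For $k\ge1$ this is zero unless $j$ is matched. If $j$ occupies slot $o$, then

$$\pi_{k+1}(j)=\sum_{j'}\pi_k(j')\,w(j',o)\le(1-\varepsilon)\max_{j'}\pi_k(j').$$

So the walk survives $k$ moves with probability at most $n(1-\varepsilon)^k$.

Each walk uses fresh randomness, so this bound holds conditionally on the entire past, including the adversary's choices. There are $\mathrm{poly}(n/\varepsilon)$ walks. By a union bound, all of them have length $O(\ell/\varepsilon)$ with the stated probability.

**Implementation.** Each job and each machine keeps its edges in a balanced search tree with subtree sums of $z$ (see [5]). Each machine also keeps a search tree of its occupied slots and a heap of their expiry times.

To make one move from job $j$, sample an edge $e\ni j$ with probability $z_e$. Then compute $Z_e$, sample a uniform point of $I_e$, and find the slot containing it by binary search. A move, a placement, an eviction, and a change to an edge or a coordinate each cost $O(\log n)$. The time bound follows. ∎

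**Proof of Theorem 3(b).** Take $h=1$. In each phase, apply Lemma 9 afresh to the assignment of Lemma 8 on the live edges, with

$$\Lambda=(1+6\varepsilon)\Gamma,\qquad m'=m_\Gamma,\qquad U=O(m_\Gamma\ell^2/\varepsilon^2),\qquad V=O(m_\Gamma\ell^2/\varepsilon).$$

The rounding algorithm does not use $S$, so at each moment we may take $S=\min\{\Gamma,s_{\max}\}$. Parked jobs are already assigned integrally. Since $\Gamma\le(1+\varepsilon)\mathrm{OPT}$, the load is at most

$$\frac{1+6\varepsilon}{1-2\varepsilon}\,\Gamma+\varepsilon\Gamma+\min\{\Gamma,s_{\max}\}\ \le\ (1+O(\varepsilon))\,\mathrm{OPT}+\min\{\mathrm{OPT},s_{\max}\}.$$

Rounding costs $O(m_\Gamma\ell^5/\varepsilon^3)$ in each phase. By Lemma 7 and a union bound over the $\mathrm{poly}(n/\varepsilon)$ phases, the total time is $O(m\ell^6/\varepsilon^4)$ with high probability. ∎
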